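\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\nn}{\mathbf n}
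\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\proj}{proj}

\title{Every frame is dominated by a hybrid shearlet frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sparse approximation rates one frame for $L^2(\R^d)$ can achieve simultaneously on data with anisotropic features. The model classes consist of functions that are singular along $k$-planes or along smooth $k$-dimensional surfaces, $0\le k<d$, and of cartoon-like images with a $C^\alpha$ discontinuity surface, $\alpha\ge1$. Hybrid shearlet frames pass from ridgelets through parabolic shearlets to wavelets as a parameter $a$ runs through $[0,1]$. We compute their rates, and we prove that for an arbitrary frame there is a single value of $a$ for which the hybrid shearlet frame is at least as good on all these classes. It follows that no frame is optimal for two different values of $\alpha\in[1,2]$, and that no frame improves on wavelets for filaments in 3D. We also obtain the optimal rate for singularities of every intermediate dimension. The value of $a$ is extracted from the frame by an entropic uncertainty principle.
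\end{abstract}

\noindent\textbf{Key words.} shearlets, frames, cartoon-like images, filaments, sparse approximations, uncertainty principles

\smallskip
\noindent\textbf{AMS subject classifications.} Primary: 42C40. Secondary: 42C15, 41A25, 94A17.

\section{Introduction}

Much of the information in multi-dimensional data is carried by lower-dimensional structures: points, filaments, sheets, and the boundaries of objects. Applied harmonic analysis has responded with one representation system for each of several models. Wavelets serve for point singularities, ridgelets for singularities along hyperplanes \cite{Can01}, and curvelets and shearlets for jumps across $C^2$ surfaces \cite{CD04,GL07,GL12}. For jumps across $C^\alpha$ surfaces, $1<\alpha\le2$, Kutyniok, Lemvig, and Lim \cite{KLL} introduced hybrid shearlets, whose scaling is tuned to $\alpha$.

Real data contain several kinds of structure, and their smoothness is not known in advance. One would therefore like a single system that is good for all of them. Failing that, one would like to know whether useful systems are still missing from the list. In this paper we answer both questions at the level of rate exponents. There is no universal frame, and the list is complete: every frame is dominated by a member of the one-parameter family of hybrid shearlet frames.

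\subsection{Singularities of intermediate dimension}

From dimension three on, a singular set may be neither a point nor a hypersurface. Donoho \cite{Don99,Don02} raised the problem of representing such singularities sparsely, and he constructed $k$-plane ridgelets as candidates. In \cite[\S11.2]{KLL} it is left undecided whether needle-like shearlets are needed for curves in $\R^3$. We find the best rate that any frame can have, in every dimension and codimension, for both flat and curved singular sets.

\subsection{Modelling anisotropic features}

Put $m=d-1$. We use three families of model classes. The class $\cF_k$ consists of functions with a homogeneous singularity along a $k$-plane, and $\cC_k$ is its analogue for smooth $k$-dimensional surfaces. The strength of the singularity is measured by its critical Sobolev exponent $\sigma$, which is $1/2$ for a jump. The class $\cE_\alpha^\beta$ consists of cartoon-like images that are $C^\beta$ on both sides of a $C^\alpha$ hypersurface, where $\beta\ge\alpha$ as in \cite{KLL}.

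\subsection{Measure for sparse approximation and optimality}

Let $c_1^*\ge c_2^*\ge\dots$ be the moduli of the coefficients of $f$ in a frame $\Phi$. The \emph{rate} $s(\Phi,\cM)$ on a class $\cM$ is the supremum of all $s$ such that $\sum_{n>N}(c_n^*)^2=O(N^{-s})$ uniformly on bounded families in $\cM$. The hybrid shearlet frame $\SH_a$ consists of plates of size $2^{-j}\times2^{-ja}\times\dots\times2^{-ja}$. Our main result, Theorem~\ref{thm:main}, states that for every frame $\Phi$ there is $a\in[0,1]$ with
\[
 s(\Phi,\cM)\le s(\SH_a,\cM)\qquad\text{for all the classes }\cM=\cF_k,\ \cC_k,\ \cE_\alpha^\beta .
\]
No localization, smoothness, or multiscale structure is assumed of $\Phi$. The right-hand side is computed in Theorem~\ref{thm:rates}.

\subsection{Other approaches}

Several cases of Theorem~\ref{thm:rates} are known, some with more precise estimates. For $d=2$, matched scaling $a=1/\alpha$ is treated in \cite{CD04,GL07,GKKS}. For $d=3$, the case $\alpha=2$ is treated in \cite{GL12,KLL}, and \cite{KLL} covers $1<\alpha<2$ for compactly supported generators with a small loss in the exponent. Sch\"afer \cite{Sch} studied mismatched scaling in the plane. He showed that thresholding in the curvelet system with parameter $a$ has rate at most $1/\max\{a,1-a\}$ on curved edges, and he obtained the rate $1/a$ on straight edges. His work is the closest to ours, but it compares members of the family only with each other.

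The classical bounds for arbitrary systems come from embedded hypercubes \cite{Kas,Don01,KLL}. They concern one class at a time, and they give no restriction for flat singularities, whose geometry has only finitely many parameters. Our argument is closer in spirit to the uncertainty principles for pairs of bases in \cite{MU,DH}. Its main external ingredient is the uncertainty relation with quantum memory of Berta, Christandl, Colbeck, Renes, and Renner \cite{BCCRR}, which goes back to \cite{RB} for Fourier-conjugate bases. Related entropy inequalities for several subsystems appear in \cite{BSW,DT}. For rough surfaces we also use hypercubes, together with the second moment method familiar from percolation and capacity \cite{Lyo}.

\subsection{Outline}

The model classes are defined in Section~\ref{sec:model} and the shearlet frames in Section~\ref{sec:sh}. Section~\ref{sec:results} contains the main results and their consequences. The shearlet estimates are proved in Sections~\ref{sec:coeff} and~\ref{sec:upper}. In Section~\ref{sec:entropy} we attach a parameter $a$ to an arbitrary frame, and in Sections~\ref{sec:smooth} and~\ref{sec:rough} we relate it to the rates of the frame. The proofs are completed in Section~\ref{sec:proof}. Section~\ref{sec:ext} discusses the scope of the results.

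\subsection{Notation}

Throughout, $d\ge2$, $m=d-1$, and $\Omega=(-3,3)^d$. We use $\hat f(\zeta)=\int f(z)e^{-2\pi iz\cdot\zeta}\,dz$, and an unmarked norm is an $L^2$ norm. We write $u_+=\max\{u,0\}$ and $\chi_+=\one_{[0,\infty)}$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the scale. A countable family $\Phi=\{\phi_i\}_{i\in I}$ is a \emph{frame} for $L^2(\R^d)$ if, for some $0<A\le B<\infty$,
\[
 A\|f\|^2\le\sum_i|\ip f{\phi_i}|^2\le B\|f\|^2\qquad\text{for all }f .
\]
This implies $\|\phi_i\|^2\le B$.

\section{The model classes}\label{sec:model}

Let $0\le k\le m$ and $c=d-k$. A \emph{profile of order} $\sigma$ on $\R^c$ is a function $G(y)=|y|^{\sigma-c/2}$ with $\sigma>0$ and $\sigma-c/2\notin\{0,2,4,\dots\}$. If $c=1$, we also admit $G=\chi_+$, with $\sigma=1/2$. Every profile is homogeneous of degree $\sigma-c/2$. We consider functions
\begin{equation}\label{eq:f}
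 f(z)=w(z)\,G\bigl(y-h(x)\bigr),\qquad \supp w\subset\Omega,\quad h:\R^k\to\R^c,
\end{equation}
where $z=(x,y)\in\R^k\times\R^c$ in an arbitrary orthonormal coordinate system.

\begin{definition}
The \emph{model classes} are the following sets of functions of the form \eqref{eq:f}.
\begin{itemize}
\item[(i)] $\cF_k=\cF_k(G)$: here $w\in C^\infty$ and $h$ is affine.
\item[(ii)] $\cC_k=\cC_k(G)$: here $w\in C^\infty$ and $h\in C^\infty$.
\item[(iii)] $\cE_\alpha^\beta$ for $1\le\alpha\le\beta\le\infty$: here $k=m$, $G=\chi_+$, $w\in C^\beta$, and $h\in C^\alpha$.
\end{itemize}
A family in a model class is \emph{bounded} if each of the relevant H\"older norms of $w$, and of $h$ on each ball, is bounded over the family.
\end{definition}

For a frame $\Phi$, a set $S\subset I$, and $N>0$, put
\[
 \|f\|_S=\Bigl(\sum_{i\notin S}|\ip f{\phi_i}|^2\Bigr)^{1/2},\qquad e_N(f)=\inf_{\#S\le N}\|f\|_S .
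\]
Then
\begin{equation}\label{eq:sub}
 \|f\|_S\le\sqrt B\,\|f\|,\qquad e_{N+N'}(f+f')\le e_N(f)+e_{N'}(f').
\end{equation}

\begin{definition}
The \emph{rate} $s(\Phi,\cM)\in[0,\infty]$ is the supremum of all $s\ge0$ such that $\sup_{f\in\cB}e_N(f)^2=O(N^{-s})$ for every bounded family $\cB\subset\cM$.
\end{definition}

Reconstruction from the $N$ largest coefficients with the canonical dual frame has error at most $A^{-1/2}e_N(f)$. If $\Phi$ is the dual of a Riesz basis, then $e_N(f)$ is comparable to the error of best $N$-term approximation in that basis.

By a partition of unity, a cartoon-like image with a closed $C^\alpha$ discontinuity surface is a finite sum of functions as in (iii), and conversely. By \eqref{eq:sub}, sums of bounded length do not change rates. Thus (iii) is the local form of the usual cartoon model.

\begin{lemma}\label{lem:profile}
Let $G$ be a profile of order $\sigma$.
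\begin{itemize}
\item[(i)] Bounded families in $\cC_k(G)$ are bounded in the Sobolev space $H^{\sigma'}$ for every $\sigma'<\sigma$.
\item[(ii)] The finite linear combinations of translates of $G$ that belong to $L^2(\R^c)$ are dense in $L^2(\R^c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Away from the origin, $\hat G(\eta)$ is a nonzero multiple of $|\eta|^{-\sigma-c/2}$ or of $1/\eta$. Hence $G\in H^{\sigma'}_{\rm loc}$, and (i) follows by a smooth change of variables. For (ii), take the difference of $G$ of integer order $M>\sigma$ with step $(1,0,\dots,0)$. It is $O(|y|^{\sigma-c/2-M})$ at infinity and so lies in $L^2$. Its Fourier transform is nonzero almost everywhere, so its translates span a dense subspace.
\end{proof}

\section{Hybrid shearlets}\label{sec:sh}

We use a band-limited version of the pyramid-adapted systems of \cite{KLL}. Fix $a\in[0,1]$, write $z=(z_1,z')$, and set
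\[
 A_jz=(2^jz_1,2^{ja}z'),\qquad S_\nu z=(z_1+\nu\cdot z',z').
\]
Up to the step size in scale, the scaling in \cite{KLL} is the case $a=1/\alpha$. Choose $\hat\psi\in C^\infty$ supported in $\{\frac12\le|\zeta_1|\le4,\ |\zeta'|_\infty\le4\}$ and equal to $1$ on $\{1\le|\zeta_1|\le2,\ |\zeta'|_\infty\le1\}$. Choose $\hat\psi^0\in C^\infty$ supported in $[-4,4]^d$ and equal to $1$ on $[-1,1]^d$.

\begin{definition}
The system $\SH_a$ consists of the functions $\psi^0(\cdot-p)$, the functions
\[
 \psi_{j,\nu,p}=(\det A_j)^{1/2}\psi(S_\nu A_j\cdot-p),\qquad j\ge0,\quad\nu\in\Z^m,\quad|\nu|_\infty\le\lceil2^{j(1-a)}\rceil,
\]
where $p\in\frac18\Z^d$, and the functions obtained from the latter by exchanging $z_1$ with one of the other coordinates.
\end{definition}

By Parseval's identity,
\[
 \sum_p|\ip f{\psi_{j,\nu,p}}|^2=8^d\int|\hat f(\zeta)|^2\,|\hat\psi(2^{-j}\zeta_1,2^{-ja}\zeta'-2^{-j}\zeta_1\nu)|^2\,d\zeta .
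\]
The windows in this formula have bounded overlap, and one of them equals $1$ at each point with $|\zeta_1|\ge\max\{1,|\zeta'|_\infty\}$. Hence $\SH_a$ is a frame. Let $\Lambda_j$ index its elements at scale $j$. Then
\begin{equation}\label{eq:scale}
 \sum_{\lambda\in\Lambda_j}|\ip f{\psi_\lambda}|^2\lesssim\int_{|\zeta|\asymp2^j}|\hat f|^2 .
\end{equation}

We write all formulas for the first pyramid. With $\delta=2^{-j}$ and $L=\delta^a$, an element at scale $j$ has the form
\[
 \psi_\lambda(z)=(\delta L^m)^{-1/2}\,\psi\Bigl(\frac{\nn_\lambda\cdot(z-z_\lambda)}\delta,\frac{z'-z_\lambda'}L\Bigr),\qquad\nn_\lambda=(1,\delta\nu/L),\quad|\nn_\lambda|\asymp1 .
\]
On $\supp\hat\psi_\lambda$ we have
\begin{equation}\label{eq:freq}
 \zeta=\zeta_1\nn_\lambda+O(1/L),\qquad|\zeta_1|\asymp1/\delta .
\end{equation}
For $K\ge1$ we define the plate
\[
 T_\lambda(K)=\{z:|\nn_\lambda\cdot(z-z_\lambda)|<K\delta,\ |z'-z'_\lambda|<KL\}.
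\]
At scale $j$, at most $CK^d\delta^{-d}$ of these plates meet $2\Omega$. Apply this count to $2K,4K,\dots$ and use the rapid decay of $\psi$. For $\supp f\subset2\Omega$ and every $M$, this gives
\begin{equation}\label{eq:far}
 \sum_{\lambda\in\Lambda_j:\ T_\lambda(K)\cap2\Omega=\emptyset}|\ip f{\psi_\lambda}|^2\lesssim_M\delta^{-d}K^{-M}\|f\|^2 .
\end{equation}
The same holds for the translates of $\psi^0$, with $\delta=1$ and with balls of radius $K$ as plates.

\section{Optimality of hybrid shearlets among all frames}\label{sec:results}

\subsection{The main results}

With $\bar\alpha=\min\{\alpha,2\}$, define
\begin{align*}
 \kappa(\cF_k,a)&=ka+(m-k)(1-a),\\
 \kappa(\cC_k,a)&=\max\{\kappa(\cF_k,a),\,m(1-a)\},\\
 \kappa(\cE_\alpha^\beta,a)&=ma+\min\{2m,\bar\alpha d\}\,(1/\bar\alpha-a)_+ .
\end{align*}
Below, $\sigma$ is the order of the profile of the class in question, and $2\sigma/0=\infty$.

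\begin{theorem}\label{thm:rates}
For every $a\in[0,1]$ and every model class $\cM$,
\[
 s(\SH_a,\cM)=\frac{2\sigma}{\kappa(\cM,a)} .
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\Phi$ be any frame for $L^2(\R^d)$. There is a number $a\in[0,1]$, depending only on $\Phi$, such that
\[
 s(\Phi,\cM)\le\frac{2\sigma}{\kappa(\cM,a)}\qquad\text{for every model class }\cM .
\]
\end{theorem}

The proofs are completed in Section~\ref{sec:proof}. No member of the family $\SH_a$ can be dropped, since $\kappa(\cF_0,a)=m(1-a)$ decreases and $\kappa(\cF_m,a)=ma$ increases with $a$. For $d=3$ the exponents are as follows.
\[
\begin{array}{l|l|l}
\text{singular set}&\kappa(\cM,a)&\text{best }a\\ \hline
\text{points}&2(1-a)&1\\
\text{lines}&1&\text{any }a\\
\text{smooth curves}&\max\{1,2(1-a)\}&\text{any }a\ge1/2\\
\text{planes}&2a&0\\
C^\alpha\text{ surfaces}&2a+\min\{4,3\bar\alpha\}(1/\bar\alpha-a)_+&1/\bar\alpha
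\end{array}
\]

Minimizing over $a$ solves the problem of intermediate dimensions for uniform rates.

\begin{corollary}\label{cor:dim}
The maximal rates over all frames for $L^2(\R^d)$ are
\[
 \max_\Phi s(\Phi,\cF_k)=\frac{2\sigma}{\min\{k,\,d-1-k\}},\qquad
 \max_\Phi s(\Phi,\cC_k)=\frac{2\sigma}{\min\{k,\,(d-1)/2\}} .
\]
In particular, a frame with infinite rate on $\cF_k$ exists only for $k=0$ and $k=d-1$. On either class, the wavelet rate $2\sigma/k$ is optimal if and only if $k\le(d-1)/2$.
\end{corollary}

The function $\kappa(\cE_\alpha^\beta,\cdot)$ attains its minimum $m/\bar\alpha$ only at $a=1/\bar\alpha$. The tuning of the scaling in \cite{KLL} is therefore unavoidable.

\begin{corollary}\label{cor:universal}
Suppose that a frame $\Phi$ has the optimal rate $\alpha/m$ on $\cE_\alpha^\infty$ for some $\alpha\in[1,2]$. Then $s(\Phi,\cM)\le s(\SH_{1/\alpha},\cM)$ for every model class $\cM$. In particular, $\Phi$ is not optimal on $\cE_{\alpha'}^\infty$ for any other $\alpha'\in[1,2]$.
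\end{corollary}

The loss is a power of $N$. In the plane, every frame satisfies
\[
 \frac1{s(\Phi,\cE_\alpha^\infty)}+\frac1{s(\Phi,\cE_{\alpha'}^\infty)}\ge\frac2\alpha\qquad(1\le\alpha<\alpha'\le2).
\]
For $d=2$ and $d=3$, every frame that is optimal on $C^2$ cartoons is strictly worse than wavelets on $C^\alpha$ cartoons with $\alpha<4/3$.

\subsection{General organization of the proofs}

For the shearlet estimates we count, scale by scale, the plates that meet the singular set almost tangentially. We then show that the other coefficients are negligible. The localization to small cubes follows the general scheme of \cite{CD04,KLL}.

For Theorem~\ref{thm:main} we exchange the roles of the data and the frame. We project the frame elements onto finite-dimensional spaces of functions with frequency about $R$, and we expand the projections in products of spike, Fourier, and chirp bases. A good rate on a model class forces the expansions in a corresponding basis to have small entropy on average. An uncertainty principle bounds all these entropies from below in terms of one number $a$. Comparing the two bounds gives the theorem.

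\section{Analysis of shearlet coefficients at one scale}\label{sec:coeff}

In this section and the next, exponents denoted by $C$ depend only on $d$.

\begin{lemma}\label{lem:scale}
Let $\delta=2^{-j}$, $L=\delta^a$, $1\le K\le1/\delta$, $0<r\le1$, and $\rho=\min\{r,L\}$. Let $f=w\,G(y-h(x))$ with $w$ and $h$ smooth and $\supp w\subset2\Omega$. Suppose that, for $|x|\le20d$,
\begin{equation}\label{eq:hyp}
 |h|+|\nabla h|\lesssim1,\qquad|\partial^\mu h|\lesssim_\mu\delta r^{-|\mu|}\quad(|\mu|\ge2),\qquad|\partial^\mu w|\lesssim_\mu\max\{r,K\delta\}^{-|\mu|} .
\end{equation}
If $G\ne\chi_+$, suppose also that $|\partial^\mu h|\lesssim_\mu1$ there for all $\mu$. Then there is a set $\Lambda^*\subset\Lambda_j$ with
\begin{equation}\label{eq:count1}
 \#\Lambda^*\lesssim K^C(L/\rho^2)^k(L/\delta)^{m-k}
\end{equation}
and
\begin{equation}\label{eq:neg}
 \sum_{\lambda\in\Lambda_j\setminus\Lambda^*}|\ip f{\psi_\lambda}|^2\lesssim_M\delta^{-C}K^{-M}\qquad\text{for every }M .
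\end{equation}
If $k=m$ and $h$ is bounded in $C^\alpha$, $1\le\alpha\le2$, then also
\begin{equation}\label{eq:count2}
 \#\Lambda^*\lesssim K^CL^{-m}(L/\rho+L^\alpha/\delta)^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $h$ over $|x|\le20d$, and let $\proj_z$ be the orthogonal projection onto its tangent space at $z$. Fix a large constant $C_0\ge\sup|\nn_\lambda|$. Let $\Lambda^*$ consist of those $\lambda$ for which
\[
 |\proj_z\nn_\lambda|\le C_0K\delta/\rho\qquad\text{for some }z\in\Gamma\cap T_\lambda(2K).
\]

\emph{Counting.} Cover $\Gamma$ by $O(\rho_1^{-k})$ patches of diameter $O(\rho_1)$, where $\rho_1=\rho$ for \eqref{eq:count1} and $\rho_1=L$ for \eqref{eq:count2}. On a patch, $\nabla h$ varies by $O(\delta/\rho)$ in the first case and by $O(L^{\alpha-1})$ in the second. If the point $z$ above lies in a given patch, then $|\proj\nn_\lambda|\lesssim\theta$ throughout the patch, where
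\[
 \theta=K\delta/\rho\qquad\text{or}\qquad\theta=K\delta/\rho+L^{\alpha-1},
\]
respectively. In each pyramid the directions of the vectors $\nn_\lambda$ are separated by $\gtrsim\delta/L$, and $\theta\ge\delta/L$. So there are $O(\theta^k(L/\delta)^m)$ admissible directions. For each of them, $\nn_\lambda\cdot z$ varies by $O(\rho_1\theta)$ on the patch, and $z'$ varies by $O(L)$. Since $\rho_1\theta/\delta\ge K$, there are $O(K^m\rho_1\theta/\delta)$ admissible translations. Thus
\[
 \#\Lambda^*\lesssim\rho_1^{-k}\cdot\theta^k(L/\delta)^m\cdot K^m\rho_1\theta/\delta ,
\]
which gives both bounds.

\emph{The remaining coefficients.} By \eqref{eq:far} it suffices to prove $|\ip f{\psi_\lambda}|\lesssim_M\delta^{-C}K^{-M}$ for each $\lambda\notin\Lambda^*$. Assume first that $\rho\ge K\delta$. Use a smooth partition of unity at scale $\rho$ to split $f$ into $O(\delta^{-d})$ pieces $F=\chi f$. There are two cases.

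\emph{Case 1.} Some point $z_*=(x_*,h(x_*))\in\Gamma\cap T_\lambda(2K)$ lies within distance $\rho$ of $\supp\chi$. For $\zeta=(\xi,\eta)\in\supp\hat\psi_\lambda$, the definition of $\Lambda^*$ and \eqref{eq:freq} give
\[
 |\xi+\nabla h(x_*)^T\eta|\asymp|\proj_{z_*}\zeta|\gtrsim K/\rho .
\]
We have
\[
 \hat F(\zeta)=\int G(u)e^{-2\pi i\eta\cdot u}\int(\chi w)(x,h(x)+u)\,e^{-2\pi i(\xi\cdot x+\eta\cdot h(x))}\,dx\,du .
\]
In the inner integral, replace $h$ in the phase by its first order Taylor polynomial at $x_*$, and put the remainder into the amplitude. By \eqref{eq:hyp}, $|\eta|\lesssim1/\delta$, and $\delta\le\rho\le r$, the derivatives of order $l$ of this amplitude are $O(\rho^{-l})$. Integration by parts in $x$ and the local integrability of $G$ yield $|\hat F(\zeta)|\lesssim_MK^{-M}$. Since $\|\hat\psi_\lambda\|_{L^1}\lesssim\delta^{-C}$, the claim follows for $F$.

\emph{Case 2.} There is no such point. Then $T_\lambda(K)\cap\supp\chi$ has distance $\gtrsim K\delta$ from $\Gamma$. Therefore $F$ is smooth on $T_\lambda(K)$, and there
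\[
 |\partial_1^lF|\lesssim_l\delta^{-C}(K\delta)^{-l}.
\]
Indeed, $G(y-h(x))$ is locally constant off $\Gamma$ if $G=\chi_+$. For the other profiles the bound follows from homogeneity and the additional hypothesis on $h$. Since $\hat\psi$ vanishes near $\zeta_1=0$, we can write $\psi_\lambda=\delta^M\partial_1^M\Psi_\lambda$ with a Schwartz function $\Psi$. Multiply $F$ by a smooth cutoff adapted to $T_\lambda(K)$ and equal to $1$ on $T_\lambda(K/2)$, and integrate by parts $M$ times. This gives $O(\delta^{-C}K^{-M})$. The rest of $F$ contributes $O(K^{-M})$ by the decay of $\psi$.

Finally, suppose that $\rho<K\delta$. Then the condition on $\nn_\lambda$ in the definition of $\Lambda^*$ always holds. Hence $T_\lambda(2K)$ misses $\Gamma$, and Case 2 applies with $\chi=1$.
\end{proof}

\section{Sparse approximation by hybrid shearlets}\label{sec:upper}

\begin{proposition}\label{prop:upper}
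For every $a\in[0,1]$ and every model class $\cM$, we have $s(\SH_a,\cM)\ge2\sigma/\kappa(\cM,a)$.
\end{proposition}

\begin{proof}
Let $\kappa=\kappa(\cM,a)$, let $f$ range over a bounded family, and fix a small $\eps>0$. For a small dyadic number $\delta_0$ put $K=\delta_0^{-\eps}$. It suffices to find a set $S$ with
\begin{equation}\label{eq:goal}
 \#S\lesssim K^C\delta_0^{-\kappa},\qquad\|f\|_S^2\lesssim\delta_0^{2\sigma-\eps}.
\end{equation}
We always keep the $O(K^d)$ translates of $\psi^0$ whose plates meet $2\Omega$. The number of scales $\delta\ge\delta_0$ is logarithmic in $1/\delta_0$. At these scales, the bounds \eqref{eq:far} and \eqref{eq:neg} are negligible for large $M$.

\emph{The classes $\cF_k$ and $\cC_k$.} We discard the scales $\delta<\delta_0$. By \eqref{eq:scale} and Lemma~\ref{lem:profile}(i), this costs $O(\delta_0^{2\sigma-\eps})$. At each scale $\delta>1/K$ we keep the $O(K^{2d})$ elements whose plates meet $2\Omega$. At the other scales we apply Lemma~\ref{lem:scale}, with $r=1$ for $\cF_k$ and $r=\delta^{1/2}$ for $\cC_k$. If $\rho=L$, the bound \eqref{eq:count1} equals $K^C\delta^{-\kappa(\cF_k,a)}$. If $\rho=\delta^{1/2}$, it equals $K^C\delta^{-m(1-a)}$. This proves \eqref{eq:goal}.

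\emph{The classes $\cE_\alpha^\beta$.} By inclusion we may assume $\beta=\alpha\le2$. Put $b=1/\alpha$ and note that
\[
 \kappa\ge m\max\{a,b\}\ge bd/2 .
\]
Mollify $w$ with an even kernel at scale $r_0=\delta_0^{b/2}$. This changes $f$ by $O(\delta_0^{1/2})$ in $L^2$, so we may assume $|\partial^\mu w|\lesssim r_0^{-|\mu|}$ and $\supp w\subset2\Omega$. Since $\|f(\cdot+v)-f\|^2\lesssim|v|$, the scales $\delta<\delta_0$ carry energy $O(\delta_0)$, and we discard them. At each scale $\delta>r_0/K$ we keep all elements whose plates meet $2\Omega$. Their number is $O(K^{2d}\delta_0^{-bd/2})$.

Now let $\delta_0\le\delta\le r_0/K$. Mollify $h$ at the scale
\[
 r=(\delta\delta_0)^{b/2}\le r_0 .
\]
The result $h_r$ is bounded in $C^\alpha$, and
\[
 |h-h_r|\lesssim r^\alpha\le\delta,\qquad|\partial^\mu h_r|\lesssim r^{\alpha-|\mu|}\quad(|\mu|\ge2).
\]
Thus $f_r=w\,\chi_+(y-h_r(x))$ satisfies \eqref{eq:hyp}. The partial Fourier transform of $f-f_r$ in $y$ is $O(r^\alpha)$ and has bounded support in $x$. By \eqref{eq:scale}, the coefficients of $f-f_r$ at this scale have energy $O(r^{2\alpha}/\delta)=O(\delta_0)$. We keep the set $\Lambda^*$ belonging to $f_r$, and it remains to count it.

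Write $\delta=\delta_0^\theta$ with $0\le\theta\le1$. If $r\ge L$, then \eqref{eq:count1} gives $K^CL^{-m}\le K^C\delta_0^{-\kappa}$. If $r<L$, it gives $K^C$ times $1/\delta_0$ raised to the power
\[
 mb+m\theta(b-a)\le mb+m(b-a)_+ .
\]
This is at most $\kappa$ if $a\ge b$ or $\alpha d\ge2m$. In the remaining case $a<b$ and $\kappa=ma+\alpha d(b-a)$, and we use \eqref{eq:count2}. Its second term is $L^{-m}(L^\alpha/\delta)^d=\delta^{-\kappa}$. Its first term $L^{-m}(L/r)^d$ is $1/\delta_0$ raised to the power $bd(1+\theta)/2-a\theta$. This power is affine in $\theta$, with values $bd/2\le\kappa$ at $\theta=0$ and $ma+d(b-a)\le\kappa$ at $\theta=1$. Hence \eqref{eq:goal} holds.
\end{proof}

\section{The anisotropy of an arbitrary frame}\label{sec:entropy}

\subsection{An entropic uncertainty principle}

For a unit vector $\varphi$ in a finite-dimensional Hilbert space and an orthonormal basis $\fB$, let $H(\fB;\varphi)$ be the Shannon entropy of the probability vector $(|\ip\varphi b|^2)_{b\in\fB}$. Two orthonormal bases of $\C^q$ are \emph{unbiased} if all inner products between them have modulus $q^{-1/2}$.

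Let $\varrho$ be a density matrix, that is, a positive semidefinite matrix of trace one, on a finite-dimensional space $\sA\otimes\sB$. Its entropy is $H(\varrho)=-\operatorname{tr}\varrho\log\varrho$, and its conditional entropy is
\[
 H(\sA|\sB)=H(\varrho)-H(\operatorname{tr}_\sA\varrho).
\]
\emph{Measuring} $\sA$ in an orthonormal basis $P$ replaces $\varrho$ by $\sum_p(\pi_p\otimes1)\varrho(\pi_p\otimes1)$, where the $\pi_p$ project onto the basis vectors. The conditional entropy of the result is denoted by $H(P|\sB)$. The theorem of \cite{BCCRR} states, for unbiased bases $P$ and $Y$ of $\sA=\C^q$, that
\begin{equation}\label{eq:berta}
 H(P|\sB)+H(Y|\sB)\ge\log q+H(\sA|\sB).
\end{equation}

We also use three standard facts \cite[Ch.~11]{NC}. Conditional entropy does not decrease when $\sB$ is measured. We have $0\le H(P|\sB)\le\log q$. Finally, $0\le H(P|\sB)-H(\sA|\sB)\le\log q$, because measuring $\sA$ is an average of $q$ unitary conjugations.

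\begin{lemma}\label{lem:unc}
Let $q\ge2$, let $P$ be an orthonormal basis of $\C^q$, and let $\varphi\in(\C^q)^{\otimes m}$ be a unit vector. There are $a_1,\dots,a_m\in[0,1]$ with the following property. If $J\subset\{1,\dots,m\}$, $Y_l=P$ for $l\in J$, and $Y_l$ is unbiased to $P$ for $l\notin J$, then
\[
 H(Y_1\otimes\dots\otimes Y_m;\varphi)\ge\Bigl(\sum_{l\in J}a_l+\sum_{l\notin J}(1-a_l)\Bigr)\log q .
\]
\end{lemma}

\begin{proof}
Let $\sA_l$ be the $l$th factor and $\sB_l=\sA_1\otimes\dots\otimes\sA_{l-1}$. All entropies refer to the projection onto $\varphi$ and its partial traces. With $P$ acting in $\sA_l$, define
\[
 a_l\log q=H(P|\sB_l)-\tfrac12H(\sA_l|\sB_l).
\]
The last two facts above show that $a_l\in[0,1]$. For $l\notin J$, inequality \eqref{eq:berta} gives
\[
 H(Y_l|\sB_l)-\tfrac12H(\sA_l|\sB_l)\ge(1-a_l)\log q .
\]
By the chain rule for Shannon entropy and the first fact,
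\[
 H(Y_1\otimes\dots\otimes Y_m;\varphi)=\sum_lH(Y_l\,|\,Y_1,\dots,Y_{l-1})\ge\sum_lH(Y_l|\sB_l).
\]
The sum $\sum_lH(\sA_l|\sB_l)$ telescopes to the entropy of a rank-one projection, which is $0$. Subtracting half of it from the right-hand side proves the lemma.
\end{proof}

\subsection{Test spaces}

From now on $\Phi$ is an arbitrary frame, and $z=(\bar z,t)\in\R^m\times\R$. The parameter $R$ tends to infinity through powers of two, $\delta=1/R$, and $q$ runs through the even integers in $[R,2R]$.

Identify $\C^q$ with the step functions on $[0,1)$ with steps of length $1/q$. We use three orthonormal bases, indexed by $0\le p<q$:
\[
 X_p=\sqrt q\,\one_{[p/q,(p+1)/q)},\qquad P_p(x)=e^{2\pi ip\lfloor qx\rfloor/q},\qquad \tilde P_p(x)=e^{\pi i\lfloor qx\rfloor^2/q}P_p(x).
\]
Both $X$ and $\tilde P$ are unbiased to $P$. For $\tilde P$ this holds because the sequence $e^{\pi in^2/q}$ is $q$-periodic and orthogonal to its nontrivial cyclic shifts.

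Let $V_q\subset L^2(\R^d)$ consist of the functions $F(\bar z)e^{2\pi iqt}\one_{[0,1]}(t)$ with $F\in(\C^q)^{\otimes m}$, and let $\Pi_q$ be the orthogonal projection onto $V_q$. The spaces $V_q$ are mutually orthogonal, so
\begin{equation}\label{eq:weights}
 \sum_q\|\Pi_q\phi_i\|^2\le B,\qquad W_R:=\sum_{q,i}\|\Pi_q\phi_i\|^2\asymp\sum_q\dim V_q\asymp R^d .
\end{equation}
Define probability weights $\omega(q,i)=\|\Pi_q\phi_i\|^2/W_R$. Where the weight is positive, put $\varphi_{q,i}=\Pi_q\phi_i/\|\Pi_q\phi_i\|$. For a choice $\fB=(\fB_q)$ of orthonormal bases of the spaces $V_q$, put
\[
 H_R(\fB)=\sum_{q,i}\omega(q,i)H(\fB_q;\varphi_{q,i}),\qquad \overline H(\fB)=\limsup_{R\to\infty}\frac{H_R(\fB)}{\log R}.
\]
For $J\subset\{1,\dots,m\}$, let $\fB^{J,0}$ be the product basis with $P$ in the coordinates from $J$ and $X$ in the others. Define $\fB^{J,1}$ in the same way with $\tilde P$ in place of $P$, and write $\fX=\fB^{\emptyset,0}$.

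\begin{proposition}\label{prop:a}
There is $a\in[0,1]$ such that
\[
 \max_{\#J=k}\overline H(\fB^{J,0})\ge ka+(m-k)(1-a)\quad\text{for all }k,\qquad
 \overline H(\fB^{J,1})\ge m(1-a)\quad\text{for all }J .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:unc} to each $\varphi_{q,i}$, and let $a(R)$ be the $\omega$-average of $(a_1+\dots+a_m)/m$. Each coordinate belongs to the fraction $k/m$ of all sets $J$ of size $k$. Hence the mean of $H_R(\fB^{J,0})$ over these sets is at least $\bigl(ka(R)+(m-k)(1-a(R))\bigr)\log R$. Every factor of $\fB^{J,1}$ is unbiased to $P$, so $H_R(\fB^{J,1})\ge m(1-a(R))\log R$. Any limit point $a$ of $a(R)$ has the required properties.
\end{proof}

Upper bounds for these entropies will come from the next lemma.

\begin{lemma}\label{lem:conc}
Let $\gamma\in\R$. Suppose that for every $\eps>0$ and all large $R$ there are sets $\cD(q,i)\subset\fB_q$ with
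\[
 \sum_{q,i}\omega(q,i)\,\#\cD(q,i)\le R^{\gamma+\eps},\qquad\sum_{q,i}\ \sum_{b\in\fB_q\setminus\cD(q,i)}|\ip b{\phi_i}|^2\le\eps R^d .
\]
Then $\overline H(\fB)\le\gamma$.
\end{lemma}

\begin{proof}
Let $v(q,i)$ be the mass of the probability vector $(|\ip{\varphi_{q,i}}b|^2)_b$ outside $\cD(q,i)$. By \eqref{eq:weights}, its $\omega$-average is $O(\eps)$. In particular, for small $\eps$ the nonempty sets carry at least half of the weight, so $\gamma\ge0$. Conditioning on membership in $\cD(q,i)$ gives
\[
 H(\fB_q;\varphi_{q,i})\le\log2+\log(1+\#\cD(q,i))+v(q,i)\,m\log q .
\]
Now average, apply Jensen's inequality, and let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Analysis of frames for smooth singular sets}\label{sec:smooth}

In this section and the next we fix a model class $\cM$ with $s(\Phi,\cM)>0$, and we put
\begin{equation}\label{eq:kappa}
 N=R^\kappa\qquad\text{for a fixed }\kappa>2\sigma/s(\Phi,\cM).
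\end{equation}
Constants denoted by $C_1$ depend only on $d$ and $\Phi$. Other constants, and the rate of convergence in $o(\cdot)$, may also depend on a fixed accuracy $\eps$.

\begin{lemma}\label{lem:transfer}
Let $\mathcal U_R\subset L^2(\R^d)$. Suppose that for every $\eps>0$ there are $n$, $C$, and a bounded family $\cB\subset\cM$, all independent of $R$, such that each $u\in\mathcal U_R$ lies within $\eps$ of a sum $\sum_{l=1}^nc_lf_l$ with $f_l\in\cB$ and $|c_l|\le CR^\sigma$. Then $\sup_{u\in\mathcal U_R}e_{N/M}(u)\to0$ for every fixed $M$.
\end{lemma}

\begin{proof}
Choose $s<s(\Phi,\cM)$ with $\kappa s>2\sigma$. By \eqref{eq:sub}, $e_{N/M}(u)\le\sqrt B\eps+O(R^{\sigma-\kappa s/2})$.
\end{proof}

\begin{lemma}\label{lem:tubes}
Let $w\in C_c^\infty(\Omega)$, let $\Xi\subset L^2(\R^d)$ be compact, and let $h$ range over a bounded set of maps admissible for $\cM$. There are sets $S_h\subset I$ with $\#S_h\le N$ such that
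\[
 \sup_h\sup_{U\in\Xi}\Bigl\|w\,\delta^{-c/2}\,U\Bigl(x,\frac{y-h(x)}\delta\Bigr)\Bigr\|_{S_h}\longrightarrow0\qquad(R\to\infty).
\]
\end{lemma}

\begin{proof}
The displayed function depends on $U$ through a linear map on $L^2$ of norm at most $\|w\|_\infty$. By Lemma~\ref{lem:profile}(ii), a given $U$ can be approximated by finite sums $\sum_lv_l(x)G(y-y_l)\in L^2$ with $v_l\in C_c^\infty$. By homogeneity, such a sum is mapped to
\[
 R^\sigma\sum_lw(z)v_l(x)\,G(y-h(x)-\delta y_l).
\]
Hence Lemma~\ref{lem:transfer} applies to each fixed $U$. Apply it to the $M$ points of an $\eps$-net in $\Xi$ and take the union of the $M$ index sets. The supremum is then $O(\eps)+o(1)$, with the first term independent of the net. Letting $\eps$ tend to zero slowly with $R$ proves the claim.
\end{proof}

Next we superpose thin layers to form waves. Let $g$ be the $m$th derivative of a nonzero, nonnegative, even function in $C_c^\infty(-\frac1{10},\frac1{10})$. Then
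\begin{equation}\label{eq:g}
 |\hat g|\gtrsim1\ \text{ on }[1,2],\qquad|\hat g(v)|^2\lesssim|v|^m\ \text{ on }\R .
\end{equation}

\begin{lemma}\label{lem:waves}
Let $w\in C_c^\infty(\Omega)$ and $F\in L^2(\R^m)$, and let $E$ be a continuous real function with $|E|\le T-4$ on $[-3,3]^m$. Put
\[
 u_\tau=w\,F(\bar z)\,\delta^{-1/2}g\Bigl(\frac{t-E(\bar z)-\tau}\delta\Bigr),\qquad W_q=w\,F(\bar z)\,e^{2\pi iq(t-E(\bar z))}.
\]
Then $\sum_q|\ip{W_q}\phi|^2\lesssim_TR\int_{-T}^T|\ip{u_\tau}\phi|^2\,d\tau$ for every $\phi\in L^2$.
\end{lemma}

\begin{proof}
We have $u_\tau=0$ for $|\tau|>T$, and $\int e^{2\pi iq\tau}u_\tau\,d\tau=\delta^{1/2}\hat g(q\delta)W_q$. Use \eqref{eq:g} and Bessel's inequality in $\tau$.
\end{proof}

For a given $\eps>0$ we shall use a cutoff $w=w_1(\bar z)w_2(t)\in C_c^\infty(\Omega)$ with
\begin{equation}\label{eq:w}
 0\le w_1,w_2\le1,\qquad w_1=1\text{ on }[0,1]^m,\qquad\|w_2-\one_{[0,1]}\|\le\eps .
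\end{equation}

\begin{proposition}\label{prop:smooth}
Let $\#J=k$. If $\cM=\cF_k$, then $\overline H(\fB^{J,0})\le\kappa$. If $\cM=\cC_k$, then $\overline H(\fB^{J,0})\le\kappa$ and $\overline H(\fB^{J,1})\le\kappa$.
\end{proposition}

\begin{proof}
Consider $\fB^{J,\iota}$, where $\iota=0$ in the flat case and $\iota\in\{0,1\}$ in the curved case. Let $x$ collect the coordinates of $\bar z$ from $J$, let $y'$ collect the others, and put $y=(y',t)$. Fix $\eps>0$ and $w$ as in \eqref{eq:w}.

\emph{Step 1: expansion into waves.} Let $b\in\fB_q^{J,\iota}$ have index $p=(p',p'')$, split according to $(x,y')$. Put $\vartheta=qx-\lfloor qx\rfloor\in[0,1)^k$. On $[0,1)^k$, the $x$-factor of $b$ is
\[
 e^{2\pi i(p'\cdot x+\iota q|x|^2/2)}\;e^{2\pi i(-\vartheta\cdot(p'/q+\iota x)+\iota|\vartheta|^2/(2q))}.
\]
Multiply the second exponential by $\chi(\vartheta)$, where $\chi\in C_c^\infty((0,1)^k)$ and $\|1-\chi\|_{L^2((0,1)^k)}\le\eps$. This changes $b$ by at most $\eps$. Regarded as a function of independent variables $x$ and $\vartheta$, the product has bounded derivatives of all orders, uniformly in $p$ and $q$. Its Fourier series $\sum_nv_n(x)e^{2\pi in\cdot\vartheta}$ therefore converges uniformly in all variables and parameters, and the $v_n$ are bounded in $C^1([0,1]^k)$. Truncate the series to a fixed finite set of $n$, with error at most $\eps$, and note that $e^{2\pi in\cdot\vartheta}=e^{2\pi iqn\cdot x}$.

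Give $b$ the \emph{label} $\xi(b)=(\xi',\xi'')=\delta\lfloor Rp/q\rfloor$. There are $R^m$ labels. For each $q$, at most $2^m$ basis elements have the same label. Put
\[
 E_{\xi,n}(x)=-(\xi'+n)\cdot x-\iota|x|^2/2 .
\]
Up to an error $C_1\eps$, the function $b$ is a sum over $n$ of the waves
\[
 W_{q,\xi,n,U}=w\,\delta^{-(c-1)/2}\,U\Bigl(x,\frac{y'-\xi''}\delta\Bigr)e^{2\pi iq(t-E_{\xi,n}(x))},
\]
where $\xi=\xi(b)$ and
\[
 U(x,u)=\one_{[0,1)^k}(x)\,v_n(x)\,e^{2\pi i(p'-q\xi')\cdot x}\cdot\delta^{(c-1)/2}X_{p''}(\xi''+\delta u).
\]
Here $|p'-q\xi'|_\infty\le2$. The last factor is the normalized indicator function of a cube with side in $[\frac12,1]$ and a corner in $[0,1]^{c-1}$. Thus all these $U$ lie in one compact subset of $L^2(\R^m)$, independent of $R$. At the cost of a further total error $\eps$, we may take each $U$ from a fixed finite set.

\emph{Step 2: one index set for each label.} Choose $T$ as in Lemma~\ref{lem:waves} for all the $E_{\xi,n}$. Apply Lemma~\ref{lem:tubes} to the maps
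\[
 h(x)=(\xi'',\,E_{\xi,n}(x)+l\delta),\qquad l\in\Z,\quad|l|\le TR+1,
\]
and to the compact set of functions $U(x,u)g(t-v)$, where $U$ is in our finite set and $0\le v\le1$. Let $S_\xi$ be the union of the sets $S_h$ over $n$ and $l$. Then $\#S_\xi\lesssim RN$. The functions $u_\tau$ that correspond to $W_{q,\xi,n,U}$ in Lemma~\ref{lem:waves} do not depend on $q$, and they satisfy $\|u_\tau\|_{S_\xi}=o(1)$ uniformly. Summing that lemma over $\phi_i$, $i\notin S_\xi$, gives
\[
 \sum_q\|W_{q,\xi,n,U}\|_{S_\xi}^2=o(R),
\]
uniformly in $\xi$, $n$, and $U$. Consequently
\begin{equation}\label{eq:tail}
 \sum_q\sum_{b\in\fB_q^{J,\iota}}\|b\|^2_{S_{\xi(b)}}\le C_1\eps^2R^d+o(R^d).
\end{equation}

\emph{Step 3: exchanging the sums.} Let $\cD(q,i)=\{b\in\fB_q^{J,\iota}:i\in S_{\xi(b)}\}$. The left-hand side of \eqref{eq:tail} is the second sum in Lemma~\ref{lem:conc}. By \eqref{eq:weights}, the first sum is at most
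\[
 \frac{2^m}{W_R}\sum_\xi\sum_{i\in S_\xi}\sum_q\|\Pi_q\phi_i\|^2\lesssim R^{-d}\cdot R^m\cdot RN=R^\kappa .
\]
Since $\eps$ is arbitrary, Lemma~\ref{lem:conc} completes the proof.
\end{proof}

\section{Analysis of frames for rough discontinuity surfaces}\label{sec:rough}

We now show that a good rate on rough cartoons forces the frame elements to be localized in space. In this section we write $x=\bar z$.

\begin{proposition}\label{prop:rough}
Let $\cM=\cE_\alpha^\beta$ with $1\le\alpha<2$, and let $\kappa$ be as in \eqref{eq:kappa}. Let $\alpha_1>\alpha$ and $D=\alpha_1d-m$. Then
\[
 \overline H(\fX)\le\begin{cases}m+\kappa-2m/\alpha_1&\text{if }D\ge m,\\ m+(\kappa-d)\,m/D&\text{if }D<m.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\ell$ be dyadic with $\ell^{\alpha_1}\asymp\delta$. Since $\alpha_1>1$, we have $\ell\ge\delta$ for large $R$. By a \emph{cube} we mean a dyadic subcube of $[0,1)^m$ with side at least $\ell$. We write $x_Q$ for the centre and $r_Q$ for the side of a cube $Q$, and $\cQ$ for the set of cubes of side $\ell$.

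\emph{Step 1: heavy cubes.} Put
\[
 \mu_i(Q)=\int_{Q\times\R}|\phi_i|^2,\qquad\Theta=\frac{R^d}{N\log^2R}.
\]
Call $Q$ \emph{heavy} for $i$ if $\mu_i(Q)>\Theta r_Q^D$, and let $\cA_i$ be the union of these cubes. The maximal heavy cubes are disjoint, so they satisfy $\sum r_Q^D\le B/\Theta$. Hence
\begin{equation}\label{eq:heavy}
 |\cA_i|\le\ell^{m-D}B/\Theta\quad\text{if }D\ge m,\qquad|\cA_i|\le(B/\Theta)^{m/D}\quad\text{if }D<m .
\end{equation}
Each element of $\fX_q$ belongs to a cell of side $1/q$ in $[0,1)^m$. Let $\cD(q,i)$ consist of the elements whose cell meets $\cA_i$. Since $\ell\ge1/q$, we have $\#\cD(q,i)\lesssim R^m|\cA_i|$. Moreover $\ell^{m-D}\asymp R^{d-2m/\alpha_1}$. By \eqref{eq:heavy} and Lemma~\ref{lem:conc}, it suffices to prove that for every $\eps>0$
\begin{equation}\label{eq:light}
 \sum_{q,i}\ \sum_{b\in\fX_q\setminus\cD(q,i)}|\ip b{\phi_i}|^2\le C_1\eps^2R^d+o(R^d).
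\end{equation}

Fix $\eps$ and $w$ as in \eqref{eq:w}. Let $\cL_q$ be the projection in $L^2(\R^m)$ onto the frequencies in $[-Mq,Mq]^m$. For $Q\in\cQ$, the function $\one_QX_p$ is $q^{m/2}$ times the indicator function of a box with sides at most $1/q$. We can therefore fix $M$, depending only on $\eps$ and $d$, such that
\begin{equation}\label{eq:M}
 \|(1-\cL_q)(\one_QX_p)\|\le\eps\qquad\text{for all }Q,\ p,\ q .
\end{equation}
Put $T=4mM+4$ and $\cZ=[-M,M]^m\times[-T,T]$. For $Q\in\cQ$ and $Z=(s,\tau)\in\R^m\times\R$, define
\[
 u_{Q,Z}=w\,(\ell^m\delta)^{-1/2}\,\one_Q(x)\,g\Bigl(\frac{t-\tau-s\cdot(x-x_Q)}\delta\Bigr).
\]
These functions are bounded in $L^2$, and
\begin{equation}\label{eq:atoms}
 |\ip{u_{Q,Z}}{\phi_i}|^2\lesssim\mu_i(Q),\qquad\int_{\R^d}|\ip{u_{Q,Z}}{\phi_i}|^2\,dZ\lesssim\ell^D\mu_i(Q).
\end{equation}
The first bound is the Cauchy--Schwarz inequality. For the second, put $F=w\one_Q\phi_i$. By Plancherel's theorem in $\tau$ and by \eqref{eq:g}, the integral equals
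\[
 \frac\delta{\ell^m}\iint|\hat g(\delta v)|^2|\hat F(-vs,v)|^2\,ds\,dv\lesssim\frac{\delta^d}{\ell^m}\|F\|^2\lesssim\ell^D\mu_i(Q).
\]

\emph{Step 2: hypercubes along a surface.} Let $E$ range over a bounded set of $C^\alpha$ functions. Put $Z_Q=(\nabla E(x_Q),E(x_Q))$ and $u_Q=u_{Q,Z_Q}$. We claim that there are sets $S_E$ with
\begin{equation}\label{eq:cube}
 \#S_E\le12N,\qquad\sup_E\sum_{Q\in\cQ}\|u_Q\|_{S_E}^2=o(\ell^{-m}).
\end{equation}

Approximate $g$ in $L^2$ by a step function $\tilde g=\sum_lc_l\chi_+(\cdot-\tau_l)$ with $\sum_lc_l=0$. Choose $\chi\in C_c^\infty((-\frac12,\frac12)^m)$ with $0\le\chi\le1$ and with $\chi=1$ outside a small fraction of that cube. Put $\chi_Q=\chi((\cdot-x_Q)/\ell)$, and let $E_Q$ be the first order Taylor polynomial of $E$ at $x_Q$. For $\cQ'\subset\cQ$, set
\[
 E^{(l)}=E+\sum_{Q\in\cQ'}\chi_Q\,(E_Q-E+\delta\tau_l).
\]
On $Q$, the bracket is $O(\ell^\alpha)$, and its gradient is $O(\ell^{\alpha-1})$ and bounded in $C^{\alpha-1}$. The summands are thus bounded in $C^\alpha$. They have disjoint supports, so the $E^{(l)}$ are bounded in $C^\alpha$, uniformly in $R$, $E$, and $\cQ'$.

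Consider $\sum_lc_l\chi_+(t-E^{(l)}(x))$ as a function of $t$. It vanishes unless $\chi_Q(x)>0$ for some $Q\in\cQ'$. In that case it is a translate of $\tilde g(t/(\delta\chi_Q(x)))$, and so its squared norm is at most $\delta\|\tilde g\|^2$. If $\chi_Q(x)=1$, it equals $\tilde g((t-E_Q(x))/\delta)$. Therefore
\[
 R^{1/2}\sum_lc_l\,w\,\chi_+(t-E^{(l)}(x))
\]
approximates $\ell^{m/2}\sum_{Q\in\cQ'}u_Q$ uniformly, to any prescribed accuracy, if $\tilde g$ and $\chi$ are suitably chosen. Taking differences, we see that Lemma~\ref{lem:transfer} applies to the sums $v_\epsilon=\ell^{m/2}\sum_Q\epsilon_Qu_Q$ with signs $\epsilon_Q=\pm1$. It yields sets $S_{E,\epsilon}$ of size at most $N$ with $\|v_\epsilon\|_{S_{E,\epsilon}}=o(1)$ uniformly.

Choose the signs independently and uniformly at random, and let
\[
 S_E=\{i:\mathbb P(i\in S_{E,\epsilon})>1/12\}.
\]
Then $\#S_E\le12N$. The Rademacher sum $\varsigma=\ip{v_\epsilon}{\phi_i}$ satisfies $\EE|\varsigma|^4\le3(\EE|\varsigma|^2)^2$. For $i\notin S_E$, the Cauchy--Schwarz inequality shows that the event $i\in S_{E,\epsilon}$ carries at most half of $\EE|\varsigma|^2$. Hence
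\[
 \ell^m\sum_Q|\ip{u_Q}{\phi_i}|^2=\EE|\varsigma|^2\le2\,\EE\bigl[|\varsigma|^2\one_{i\notin S_{E,\epsilon}}\bigr].
\]
Summing over $i\notin S_E$ proves \eqref{eq:cube}.

\emph{Step 3: a random surface.} Let $\tilde\chi\in C_c^\infty((-\frac34,\frac34)^m)$ equal $1$ near $[-\frac12,\frac12]^m$. Define
\[
 E(x)=\theta_*(x)+\sum_{O}r_O^{\alpha_1}\,(\tilde\chi\,\theta_O)\Bigl(\frac{x-x_O}{r_O}\Bigr),
\]
where $O$ runs through all cubes. Here $\theta_*$ and the $\theta_O$ are independent random affine functions. The coefficients of $\theta_O$ are uniformly distributed in $[-1,1]^d$, and those of $\theta_*$ in $[-M',M']^d$. The terms with $r_O=r$ have bounded overlap, so their sum has $C^\alpha$ norm $O(r^{\alpha_1-\alpha})$. Thus all realizations form a bounded set in $C^\alpha$, and Step 2 applies.

As a function of the coefficients of $\theta_*$, the vector $Z_Q$ is affine with Jacobian determinant $1$. For a sufficiently large fixed $M'$, the density of $Z_Q$ is therefore $\gtrsim1$ on $\cZ$, is $\lesssim1$ everywhere, and is supported in a fixed bounded set $\cZ'$. For distinct $Q,Q'\in\cQ$, we claim that
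\begin{equation}\label{eq:pair}
 \text{the joint density of }(Z_Q,Z_{Q'})\text{ is }\lesssim|x_Q-x_{Q'}|^{-D}.
\end{equation}
Let $r$ be the largest dyadic number not exceeding $\max\{\ell,|x_Q-x_{Q'}|_\infty/2\}$, so that $r\asymp|x_Q-x_{Q'}|$. Let $O\supset Q'$ be the cube of side $r$. The cutoff belonging to $O$ equals $1$ near $x_{Q'}$ and vanishes near $x_Q$. Condition on all variables except $\theta_*$ and $\theta_O$. The map from their coefficients to $(Z_Q,Z_{Q'})$ is affine and block triangular, with determinant $r^{\alpha_1}r^{(\alpha_1-1)m}=r^D$. This proves \eqref{eq:pair}.

\emph{Step 4: the second moment.} Let $\cQ_i$ consist of those $Q\in\cQ$ that are not contained in $\cA_i$, and put
\[
 Y_i=\sum_{Q\in\cQ_i}|\ip{u_Q}{\phi_i}|^2,\qquad I_i(Q)=\int_{\cZ'}|\ip{u_{Q,Z}}{\phi_i}|^2\,dZ .
\]
The upper frame bound gives $\sum_i\sum_{Q\in\cQ}I_i(Q)\lesssim\ell^{-m}$. By \eqref{eq:atoms} and \eqref{eq:pair},
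\[
 \EE Y_i^2\lesssim\sum_{Q\in\cQ_i}I_i(Q)\sum_{Q'\in\cQ_i}\frac{\ell^D\mu_i(Q')}{(\ell+|x_Q-x_{Q'}|)^D}.
\]
For dyadic $r\in[\ell,1]$, the members of $\cQ_i$ within distance $r$ of $Q$ are covered by $O(1)$ cubes of side $r$, each of which contains a member of $\cQ_i$. These cubes are not heavy, so their total mass is $O(\Theta r^D)$. The inner sum is therefore $O(\Theta\ell^D\log R)$. Using $\ell^{D+m}\asymp R^{-d}$, we obtain
\[
 N\sum_i\EE Y_i^2\lesssim N\Theta\,\ell^{D-m}\log R\asymp\frac{\ell^{-2m}}{\log R}.
\]
For each realization, \eqref{eq:cube} and the Cauchy--Schwarz inequality on $S_E$ give
\[
 \sum_iY_i\le\Bigl(12N\sum_iY_i^2\Bigr)^{1/2}+o(\ell^{-m}).
\]
Hence $\sum_i\EE Y_i=o(\ell^{-m})$. The density of $Z_Q$ is bounded below on $\cZ$, so
\begin{equation}\label{eq:small}
 \sum_i\sum_{Q\in\cQ_i}\int_\cZ|\ip{u_{Q,Z}}{\phi_i}|^2\,dZ=o(\ell^{-m}).
\end{equation}

\emph{Step 5: return to the basis $\fX$.} Put $\phi_i^q(x)=\int(w\phi_i)(x,t)e^{-2\pi iqt}\,dt$. Apply Lemma~\ref{lem:waves} with $F=\ell^{-m/2}\one_Q$ and the affine function $s\cdot(x-x_Q)$. The inner product $\ip{W_q}{\phi_i}$ then has modulus $\ell^{-m/2}|(\one_Q\phi_i^q)^\wedge(-qs)|$. Integration over $s\in[-M,M]^m$ gives
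\[
 \sum_q\|\cL_q(\one_Q\phi_i^q)\|^2\lesssim\ell^mR^d\int_\cZ|\ip{u_{Q,Z}}{\phi_i}|^2\,dZ .
\]
For the element $b\in\fX_q$ with index $p$, put
\[
 b'=w\,e^{2\pi iqt}\sum_{Q\in\cQ}\one_Q\,\cL_q(\one_QX_p).
\]
At most $2^m$ terms are nonzero, so \eqref{eq:w} and \eqref{eq:M} give $\|b-b'\|\le C_1\eps$. If $b\notin\cD(q,i)$, only cubes from $\cQ_i$ occur, and
\[
 \ip{\phi_i}{b'}=\sum_{Q\in\cQ_i}\ip{\cL_q(\one_Q\phi_i^q)}{\one_QX_p}.
\]
For fixed $Q$ and $q$, the functions $\one_QX_p$ are orthogonal and have norm at most $1$. Bessel's inequality and \eqref{eq:small} yield
\[
 \sum_{q,i}\sum_{b\notin\cD(q,i)}|\ip{\phi_i}{b'}|^2\le2^m\sum_i\sum_{Q\in\cQ_i}\sum_q\|\cL_q(\one_Q\phi_i^q)\|^2=o(R^d).
\]
Finally, the upper frame bound gives $\sum_{q,b}\sum_i|\ip{\phi_i}{b-b'}|^2\le C_1\eps^2R^d$. This proves \eqref{eq:light}.
\end{proof}

\section{Proof of Theorems~\ref{thm:rates} and \ref{thm:main}}\label{sec:proof}

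\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ be given by Proposition~\ref{prop:a}. Its definition involves no model class. Let $\cM$ be a model class. If $s(\Phi,\cM)=0$, there is nothing to prove. Otherwise, we must show that every $\kappa>2\sigma/s(\Phi,\cM)$ satisfies $\kappa\ge\kappa(\cM,a)$.

For $\cM=\cF_k$ and $\cM=\cC_k$, this follows from Propositions~\ref{prop:a} and~\ref{prop:smooth}. Let $\cM=\cE_\alpha^\beta$. Bounded families in $\cC_m(\chi_+)$ are bounded families in $\cM$, so $\kappa\ge m\max\{a,1-a\}$. This settles the case $\alpha\ge2$ and the case $a\ge1/\bar\alpha$.

Suppose that $\alpha<2$ and $a<1/\alpha$. Proposition~\ref{prop:a} gives $\overline H(\fX)\ge m(1-a)$. For every $\alpha_1>\alpha$, Proposition~\ref{prop:rough} therefore yields
\[
 \kappa\ge2m/\alpha_1-ma\quad\text{if }\alpha_1d\ge2m,\qquad\kappa\ge d-a(\alpha_1d-m)\quad\text{if }\alpha_1d<2m .
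\]
In both cases $\kappa\ge ma+\min\{2m,\alpha_1d\}(1/\alpha_1-a)$. Let $\alpha_1$ decrease to $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Apply Theorem~\ref{thm:main} to $\Phi=\SH_a$, and call the resulting parameter $a'$. Together with Proposition~\ref{prop:upper}, this gives
\[
 \frac{2\sigma}{\kappa(\cM,a)}\le s(\SH_a,\cM)\le\frac{2\sigma}{\kappa(\cM,a')}\qquad\text{for all }\cM .
\]
The class $\cF_m$ forces $a'\le a$, and the class $\cF_0$ forces $a'\ge a$. Hence $a'=a$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Redundant dictionaries}

Theorem~\ref{thm:main} covers best $N$-term approximation in all orthonormal and Riesz bases. It also covers the coefficient decay of every expansion $f=\sum_i\ip f{\phi_i}g_i$ valid on $L^2(\R^d)$ in which both families are Bessel sequences, since $\{\phi_i\}$ is then a frame. It has no analogue for unrestricted $N$-term approximation in a redundant frame, because in that sense $\SH_0\cup\SH_1$ approximates both point and hyperplane singularities at infinite rate. The theorem shows that coefficients with this decay cannot be produced by a bounded linear map from $L^2$ to $\ell^2$.

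\subsection{Needle-like shearlets}

By Corollary~\ref{cor:dim}, the best rate of any frame on lines or smooth curves in $\R^3$ is $2\sigma$. Every plate-like system with $a\ge1/2$ attains it. Needle-like shearlets therefore cannot improve the rate, even on data that consist only of filaments. This confirms, for the present classes, the suggestion made in \cite[\S11.2]{KLL}.

\subsection{Future work}

Our results determine exponents, uniformly over bounded families, and leave subpolynomial factors open. Theorem~\ref{thm:rates} is proved for band-limited generators, whereas Theorem~\ref{thm:main} applies to all frames, including the compactly supported ones of \cite{KLL}. Its bounds pass to any larger class, such as cartoons with piecewise $C^\alpha$ surfaces. We do not know whether the family $\SH_a$ still dominates all frames when polytopes or rough filaments are added as separate model classes.

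\end{document}
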